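# Event generator tuning with vanishing oversampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show that the oversampling used to parameterise an event generator's response is asymptotically unnecessary. For quadratic fits, correlated run positions reach with $(1+o(1))N_{\min}$ runs a guaranteed accuracy for which independent uniform sampling needs about $2N_{\min}$, and no method using one batch of runs can do better. At every higher degree, $(1+o(1))N_{\min}$ runs keep the error within a factor of the best polynomial's that does not grow with the number of parameters. The guarantees hold for every square-integrable response and include Monte Carlo errors. They are asymptotic in the number of parameters.

## 1. Introduction

The shower, hadronisation and underlying event models of a Monte Carlo generator contain parameters that only data can fix, and each trial setting costs a long simulation. The Professor method, described by Buckley [1], controls this cost by running the generator once at each of $N$ random points in a parameter hypercube. It fits a polynomial to every histogram bin and minimises a $\chi^2$ built from the fits. A quadratic in $n$ parameters needs at least $N_{\min}=(n+1)(n+2)/2$ runs. Near this minimum the fit amplifies both statistical errors and non-polynomial behaviour, so the Professor authors prefer at least twice as many [2].

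Later tuning work has introduced rational fits [3], emulators for history matching [4] and event reweighting [5], while polynomial fits remain in use [6]. The choice of sampling points has been studied mainly in approximation theory, where all the error bounds known to me diverge as $N/N_{\min}\to1$. I will show that this divergence can be removed for Professor's polynomials, with the best possible constant in the quadratic case. All runs can still be submitted as a single parallel batch.

## 2. Accuracy limits: the price of independent runs

Scale the parameters to $x\in[-1,1]^n$. Let $\mu$ be the uniform probability measure and $\|\cdot\|$ the $L^2(\mu)$ norm. Fix a degree $k\ge2$, and let $V$ be the polynomials of degree at most $k$. Their number of coefficients is $D=N_{\min}=\binom{n+k}{k}$.

The response of a bin is an arbitrary $f\in L^2(\mu)$. Its best approximation in $V$ is $f^*$, and the remainder is $g=f-f^*$. A run at $x$ returns $y=f(x)+\xi$. Given the positions, the errors $\xi$ are independent, with mean zero and a law depending only on $x$. Write $v(x)$ for their variance, and set
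$$\sigma^2=\int v\,d\mu,\qquad \tau^2=\|g\|^2+\sigma^2 .$$
We say that a method producing $\hat f\in V$ has *excess* $c$ if
$$\mathbb E\|\hat f-f^*\|^2\le c\,\tau^2\quad\text{for every response and error law.}\tag{1}$$
Such a method reproduces noiseless polynomials exactly, and its total error obeys $\mathbb E\|\hat f-f\|^2\le(1+c)\|g\|^2+c\sigma^2$. It is *one-batch* if all positions are chosen before any result is seen. Randomness is essential, since $f$ could have narrow spikes at any fixed set of positions.

The closest earlier guarantees apply to general $D$-dimensional spaces. Weighted sampling gives bounded excess with $O(D\log D)$ points [7], and $O(D/c)$ points suffice for excess $c$ [8]. For noiseless values and $r=N/(D-1)>1$, Chkifa and Dolbeault obtain excess $(1-r^{-1/2})^{-2}$ [9]. Volume sampling with exactly $D$ points gives excess $D$ [10].

Throughout, $\varepsilon$ denotes a quantity that is $O(n^{-\gamma})$ for some $\gamma>0$, and may change from one use to the next. Its constants depend only on $k$ and the integer $M$ below, never on the response.

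**Theorem.** *For all sufficiently large $n$ there are one-batch methods, linear in the run values, with the following performance.*

* *(a) For $k=2$ and any fixed integer $M\ge1$: $(1+\varepsilon)MD$ runs and excess $1/M+\varepsilon$.*
* *(b) For $k=3$: $(3/2+\varepsilon)D$ runs and excess $1+\varepsilon$.*
* *(c) For any fixed $k$: $(1+\varepsilon)D$ runs and excess $C_k+\varepsilon$, where $C_k=2^{k(k+1)}/(3^k\,k!)$.*

The theorem is proved in Sections 3 and 4. To measure the gain we need two lower bounds, which hold for every $n$. The first follows from a standard Bayesian argument, and the second is essentially due to Mourtada [11].

**Proposition 1.** *Every one-batch method with $N$ runs has $c\ge D/N$. If its $N\ge D$ positions are independent and uniform, then $c\ge D/(N-D+1)$, however the fit is made. Both bounds hold even if (1) is required only for noiseless runs.*

*Proof.* Let $\phi(x)\in\mathbb R^D$ be an orthonormal basis of $V$, and put $K=|\phi|^2$. Take $f=a\cdot\phi$ with $a\sim\mathcal N(0,\kappa I)$, and Gaussian errors with $\int v\,d\mu=1$. The posterior precision of $a$ is
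$$\Lambda=\kappa^{-1}I+\sum_i\phi(x_i)\phi(x_i)^T/v(x_i),$$
so no fit has average squared error below $\mathbb E\operatorname{tr}\Lambda^{-1}$.

With $v=K/D$ we have $\operatorname{tr}\Lambda=D/\kappa+ND$. Hence $\operatorname{tr}\Lambda^{-1}\ge D^2/\operatorname{tr}\Lambda$, which tends to $D/N$ as $\kappa\to\infty$.

For independent uniform positions take $v=1$. The bound then increases to $\mathbb E\operatorname{tr}S^{-1}$, where $S=\sum_i\phi(x_i)\phi(x_i)^T$ is almost surely invertible. Add another uniform point $x'$, and let $\ell$ be its leverage among the $N+1$ points. Leverages sum to $D$, so $\mathbb E\ell=D/(N+1)$. The Sherman–Morrison formula and Jensen's inequality give
$$\mathbb E\operatorname{tr}S^{-1}=\mathbb E\,\phi(x')^TS^{-1}\phi(x')=\mathbb E\frac{\ell}{1-\ell}\ge\frac{D}{N-D+1}.$$

For noiseless runs, divide the hypercube into $J$ equal small cubes. Take $f=a\cdot\phi+\sqrt v\,Z$, where $Z$ has an independent standard normal value on each cube. Repeated positions now add no information and can be discarded. As $J\to\infty$, the probability that two distinct positions share a cube tends to zero, and outside that event the data are distributed as before. Moreover $\mathbb E\|g\|^2\le1$, and Cauchy–Schwarz on each cube gives
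$$\mathbb E\|f^*-a\cdot\phi\|^2\le J^{-1}\int Kv\,d\mu\to0 .$$
Letting $J\to\infty$ and then $\kappa\to\infty$ gives the same two bounds. ∎

To leading order, the comparison is therefore as follows.

| | Independent uniform runs | This paper | Any one-batch method |
|---|---|---|---|
| Runs for excess $1/M$, $k=2$ | $\ge(M+1)D$ | $MD$ | $\ge MD$ |
| Runs for excess $1$, $k=3$ | $\ge2D$ | $3D/2$ | $\ge D$ |
| Excess with $(1+\varepsilon)D$ runs | diverges | $1$ for $k=2$; $C_k$ in general | $\ge1$ |

Our positions do not depend on the bin, so one batch serves every observable. For fixed weights $w_b$ and uncertainties $\Delta_b$, the triangle inequality transfers (1) to the goodness of fit:
$$\mathbb E\,\Big\|\sqrt{\chi^2_{\rm fit}}-\sqrt{\chi^2_{\rm true}}\Big\|^2\le\sum_b\frac{w_b}{\Delta_b^2}\Big[(1+c)\|g_b\|^2+c\,\sigma_b^2\Big].$$
This controls the $\chi^2$ surface on average over the hypercube. It is not a pointwise bound at the minimum.

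## 3. Fitting tools: from patterns to runs

A good set of runs must meet two competing demands. Each position must be almost uniformly distributed, so that no part of $g$ is overweighted. Together, the positions must be much better conditioned than independent ones. We now reduce both demands to a deterministic problem in which only *most* singular values have to be controlled.

For each $k$-element set $I$ of coordinates, put $\psi_I(x)=3^{k/2}\prod_{i\in I}x_i$. These $d=\binom nk$ functions are orthonormal, and we identify their span $U$ with $\mathbb R^d$. Let $U'$ be its orthogonal complement in $V$. It contains the constants, has dimension $D-d=\varepsilon D$, and is invariant under signed permutations of the coordinates.

Call a vector with entries in $[-1,1]$ *$\delta$-even* if the empirical distribution function of its absolute values is within $\delta$ of the identity on $[0,1]$. For a vector of length $n$, the $j$th smallest absolute value is then within $\delta$ of $j/n$. We use repeatedly the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality [12]. It states that the empirical distribution function of $m$ independent draws deviates from the true one by more than $\delta$ with probability at most $2e^{-2m\delta^2}$.

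For a constant $s>0$, a *pattern of gain $s$* is a list $z_1,\dots,z_{N_0}\in[-1,1]^n$ with two properties:

* every $z_i$ is $\varepsilon$-even;
* the $N_0\times d$ matrix $T(z)=\big(\psi_I(z_i)/\sqrt{N_0}\big)$ has at least $(1-\varepsilon)d$ singular values of size at least $s-\varepsilon$.

**Proposition 2.** *A pattern of gain $s$ yields a linear one-batch method with $N_0+\varepsilon D$ runs and excess $s^{-2}+\varepsilon$. If $s=1$, it also yields one with $MN_0+\varepsilon D$ runs and excess $1/M+\varepsilon$.*

*Proof.* There are four steps.

**Randomising the pattern.** Let $\Omega$ be the set of $n^{-1/4}$-even points. By DKW, $\mu(\Omega)\ge1-2e^{-2\sqrt n}$. Draw a single point $u$ from $\mu_\Omega=\mu(\,\cdot\mid\Omega)$.

Form $z_i'$ from $z_i$ by keeping its signs and replacing its absolute values with those of $u$, in the same rank order. Ties are broken arbitrarily and zeros count as positive. (Rank matching of this kind is familiar from Iman and Conover [13].) Then draw one uniformly random signed permutation $\pi$ and run the generator at the points $x_i=\pi z_i'$.

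Each $z_i'$ is a signed permutation of $u$, so each $x_i$ has law $\mu_\Omega$. Consequently the vector
$$\rho=\big(g(x_i)+\xi_i\big)_i\big/\sqrt{N_0}\qquad\text{satisfies}\qquad \mathbb E|\rho|^2\le(1+\varepsilon)\tau^2. \tag{2}$$

Corresponding coordinates of $z_i$ and $z_i'$ differ by at most $\varepsilon$. Hence $\|T(z')-T(z)\|_F^2\le\eta d$ for some deterministic $\eta=O(n^{-\gamma})$. The difference therefore has at most $\eta^{1/2}d$ singular values above $\eta^{1/4}$. By Weyl's inequalities, $T(z')$ still has at least $(1-\varepsilon)d$ singular values of size at least $s-\varepsilon$. The same holds for $T=T(x)$, which differs from $T(z')$ by a signed permutation of columns.

**The main fit.** Let $Q$ be the orthogonal projector in $\mathbb R^{N_0}$ whose kernel is $\{(P(x_i))_i:P\in U'\}$. Since $I-Q$ has rank at most $\varepsilon d$, the matrix $QT$ has at least $(1-\varepsilon)d$ singular values of size at least $s'$, for a deterministic $s'=s-\varepsilon$.

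Let $L$ be the pseudoinverse of $QT$ after discarding the singular values below $s'$. Then
$$\|L\|_{\rm op}\le1/s',\qquad LQ=L,\qquad LT=\Pi,$$
where $\Pi$ is an orthogonal projector on $U$ of rank at least $(1-\varepsilon)d$. Write $f^*=a+P$ with $a\in U$ and $P\in U'$. Our first estimate is
$$P_1=Ly/\sqrt{N_0}=\Pi a+e,\qquad e=L\rho .$$
By (2),
$$\mathbb E|e|^2\le(s^{-2}+\varepsilon)\tau^2. \tag{3}$$

**Repetition when $s=1$.** Averaging independent copies helps only if $e$ has almost zero mean, which we now check. Put $G=L^T-T$. We have $\|L\|_F^2\le(1+\varepsilon)d$, and $\mathbb E\|T\|_F^2\le(1+\varepsilon)d$ because each $x_i$ has law $\mu_\Omega$. Therefore
$$\mathbb E\|G\|_F^2=\mathbb E\big(\|L\|_F^2-2\operatorname{rank}\Pi+\|T\|_F^2\big)\le\varepsilon d .$$

A signed permutation applied to all positions leaves their joint law and $Q$ unchanged. It multiplies $G$ on the right by the induced signed permutation of the $\psi_I$. So $\mathbb E\,G^TG$ commutes with all these matrices. Sign changes force its off-diagonal entries to vanish, and permutations make its diagonal entries equal. Thus $\mathbb E\,G^TG=\varepsilon I$, and for every unit vector $b$,
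$$|b\cdot\mathbb E\,G^T\rho|\le\big(\mathbb E|Gb|^2\;\mathbb E|\rho|^2\big)^{1/2}\le\varepsilon\tau .$$

Next, $g$ is orthogonal to $U$ and the errors have mean zero, so
$$\mathbb E\,T^T\rho=\int\psi g\,d\mu_\Omega=-\frac1{\mu(\Omega)}\int_{\Omega^c}\psi g\,d\mu .$$
Since $|\psi|^2\le3^kd$, this vector has length at most $(3^kd\,\mu(\Omega^c))^{1/2}\|g\|/\mu(\Omega)\le\varepsilon\tau$.

As $e=T^T\rho+G^T\rho$, we conclude that $|\mathbb Ee|\le\varepsilon\tau$. Now repeat the first two steps $M$ times independently, and let $P_1$ and $e$ denote the averages. Then
$$\mathbb E|e|^2\le(1/M+\varepsilon)\tau^2. \tag{4}$$

**Completing the fit.** Let $W\subset V$ be spanned by $U'$ and the kernels of the projectors $\Pi$ used above. Then
$$P_1=f^*-R+e\qquad\text{for some }R\in W .$$
The space $W$ depends only on the positions. Its dimension $w$ has a deterministic bound $\bar w=Dn^{-\gamma}$, for some $\gamma>0$ and all large $n$. We recover $R$ by the weighted sampling of Cohen and Migliorati [7].

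Let $\theta(x)\in\mathbb R^w$ be an orthonormal basis of $W$, and put $K_W=|\theta|^2\ge1$. Draw $N_1=\lceil\sqrt{\bar wD}\,\rceil=\varepsilon D$ new points $x_j$ independently from $(K_W/w)\,\mu$. The matrix
$$\Gamma=\frac1{N_1}\sum_j\frac{w}{K_W(x_j)}\,\theta(x_j)\theta(x_j)^T$$
has mean $I$ and is a sum of independent positive semidefinite terms of norm $w/N_1$. The matrix Chernoff bound [14] gives
$$\mathbb P\big(\lambda_{\min}(\Gamma)<\tfrac12\big)\le w\,e^{-N_1/(8w)},$$
which is below $1/2$ for large $n$. Redraw the new positions until $\lambda_{\min}(\Gamma)\ge1/2$. This requires no generator output, so the method is one-batch.

Fit $P_2\in W$ to the values $y_j-P_1(x_j)$ by least squares with weights $w/K_W(x_j)$, and return $\hat f=P_1+P_2$.

To bound the error, condition on the earlier runs and let $e_W$ be the projection of $e$ on $W$. Then
$$f-P_1=(R-e_W)+h,\qquad h=g-(e-e_W),$$
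where $h\perp W$ and $\|h\|^2\le\|g\|^2+|e|^2$. Hence $P_2=R-e_W+e'$, where $e'\in W$ has coefficient vector
$$\Gamma^{-1}\frac1{N_1}\sum_j\frac{w}{K_W(x_j)}\,\theta(x_j)\big(h(x_j)+\xi_j\big).$$
Without the redrawing, the summands are independent, with mean zero and mean square $w(\|h\|^2+\sigma^2)$. Redrawing increases the mean square of their sum by at most a factor of 2, and $\Gamma^{-1}$ contributes at most a factor of 4. Thus
$$\mathbb E\|e'\|^2\le\frac{8w}{N_1}\big(\|h\|^2+\sigma^2\big)\le\varepsilon\big(\tau^2+|e|^2\big).$$
Finally, $\hat f-f^*=(e-e_W)+e'$ is an orthogonal sum, so its squared norm is at most $|e|^2+\|e'\|^2$. Equations (3) and (4) complete the proof. ∎

It suffices to find patterns in some dimension $n'$ with $n\le n'\le(1+\varepsilon)n$. We can add dummy parameters that the generator ignores, and average the final fit over them. This leaves $f^*$ and $\tau$ unchanged, cannot increase the error, and changes $D$ by a factor $1+\varepsilon$.

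## 4. Sampling tools: two patterns

Our first pattern combines ideas with a long history. Box and Behnken joined block designs to two-level factorials [15], and Wocjan and Beth joined Latin squares to Hadamard matrices [16]. Victoir and Kuperberg used orthogonal arrays for cubature, and Kuperberg also used Archimedes' theorem on the sphere [17,18]. Here we need a nearly square fitting matrix whose points are also all even. We rely on four published facts:

* For $\nu=4^j$ with $j\ge3$, the Kerdock and Delsarte–Goethals codes give $\pm1$ arrays with $\nu$ columns. They have $\nu^2$ rows and strength 5, and $\nu^3/2$ rows and strength 7, respectively [19]. Strength $t$ means that any product of between 1 and $t$ distinct columns averages to zero.
* A Hadamard matrix of order $2(p+1)$ exists for every odd prime $p$ [20].
* Every interval $[X-X^{0.525},X]$ with $X$ large contains a prime [21].
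* If $(\frac{\cdot}{p})$ is the Legendre symbol and $a_1,\dots,a_j$ are distinct modulo $p$, with $j\ge1$, then $\big|\sum_{i\bmod p}\prod_l(\frac{a_l+i}{p})\big|\le j\sqrt p$ [22].

**A pattern of gain 1 for $k=2,3$.** Choose $\nu=4^j$ between $n^{1/3}/4$ and $n^{1/3}$, and put $B=\nu-1$. Take the Kerdock array if $k=2$ and the Delsarte–Goethals array if $k=3$. Keep the rows ending in $+1$ and delete the last column. The result is an array $E\subset\{\pm1\}^B$ of strength $2k$, with
$$|E|=(B+1)^k/2^{k-1}.$$

Choose a Hadamard matrix $\mathsf H$ of order $m$ with $n\le3mB\le(1+\varepsilon)n$. Put $r=3m$, and let $q$ be the largest prime not exceeding $r$. Then $q=(1-\varepsilon)r>B$. After adding dummy parameters we have $n=Br$, and we split the coordinates into $B$ blocks of length $r$.

We next build orthogonal even vectors of length $r$. Draw $O_1,\dots,O_m$ independently from the Haar measure on $3\times3$ orthogonal matrices. Each row of $O_l$ is uniform on the unit sphere. By Archimedes' theorem, each entry is therefore uniform on $[-1,1]$. By DKW, the matrices can be fixed so that all nine lists $\big((O_l)_{ja}\big)_{l\le m}$ are $m^{-1/4}$-even. Define the $r\times r$ matrix
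$$H_{(i,j),(l,a)}=\mathsf H_{il}\,(O_l)_{ja}.$$
Up to signs, each row is the union of three of those lists, so it is $\varepsilon$-even. Also
$$(HH^T)_{(i,j),(i',j')}=\sum_l\mathsf H_{il}\mathsf H_{i'l}\,\delta_{jj'}=m\,\delta_{ii'}\delta_{jj'}.$$
Label $q$ of the rows as $h_\alpha$, $\alpha\in\mathbb Z_q$. Then $F=\sum_\alpha h_\alpha h_\alpha^T$ is $m$ times a projector of rank $q$.

For each $\omega\in E$ and each polynomial $\beta$ of degree less than $k$ over $\mathbb Z_q$, take the point
$$z_{\omega,\beta}=\big(\omega_1h_{\beta(1)},\ \omega_2h_{\beta(2)},\ \dots,\ \omega_Bh_{\beta(B)}\big).\tag{5}$$
All these points are $\varepsilon$-even. Their number is $N_0=q^k|E|=(1+o(1))\,n^k/2^{k-1}$, with relative error $\varepsilon$. This is at most $(1+\varepsilon)D$ for $k=2$ and $(3/2+\varepsilon)D$ for $k=3$.

Consider the columns of $T(z)$ for which $I$ meets $k$ different blocks, and let $S$ be that set of blocks. Columns with different $S$ are orthogonal, because $E$ has strength $2k$. For fixed $S$, polynomial interpolation shows that $(\beta(i))_{i\in S}$ takes every value in $\mathbb Z_q^k$ exactly once. The Gram matrix of the columns belonging to $S$ is therefore
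$$(3F/q)^{\otimes k}.$$
It has the eigenvalue $(r/q)^k\ge1$ with multiplicity $q^k$.

Restoring the other columns cannot lower any singular value. So $T(z)$ has at least $\binom Bkq^k=(1-\varepsilon)d$ singular values of size at least 1. The pattern has gain 1, and Proposition 2 proves parts (a) and (b) of the theorem.

**A pattern for every degree.** Here we use the binary expansion of a uniform variable. After adding dummy parameters, $n=p$ is an odd prime. Define vectors indexed by $i\in\mathbb Z_p$ by $h_a(i)=(\frac{a+i}{p})$. For each $A=\{a_1<\dots<a_k\}\subset\{0,\dots,p-1\}$, put
$$z_A=\sum_{j=1}^k2^{-j}h_{a_j}+2^{-k}t,\tag{6}$$
where $t\in[-1,1]^p$ is the same for all $A$. There are $N_0=d\le D$ points, all in the hypercube.

We first choose $t$ to make them even. For signs $\omega_1,\dots,\omega_k$, expand $\prod_j\frac12(1+\omega_jh_{a_j}(i))$ and sum over $i$. The character sum bound shows that $(h_{a_j}(i))_j=(\omega_j)_j$ at $2^{-k}p+O(\sqrt p)$ coordinates. Only $k$ coordinates involve a zero.

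If $t$ is drawn uniformly, the entries of $z_A$ in one such class are independent and uniform on $\sum_j2^{-j}\omega_j+2^{-k}[-1,1]$. These $2^k$ intervals tile $[-1,1]$. Apply DKW with $\delta=p^{-1/4}$ and a union bound over the at most $(2p)^k$ classes. This gives a $t$ for which every $z_A$ is $\varepsilon$-even.

It remains to find the gain. The standard identities $h_a\cdot\mathbf 1=0$ and $h_a\cdot h_b=p\delta_{ab}-1$ show that the vectors $o_a=h_a+p^{-1/2}\mathbf 1$ are orthogonal, with squared length $p$. We can rewrite (6) as
$$z_A=\sum_j2^{-j}o_{a_j}+t',$$
with $t'$ independent of $A$. Consider the matrix with rows $z_A^{\otimes k}$, and expand each tensor power.

* The terms using every $o_{a_j}$ once sum to $\lambda\sum_{\varsigma\in S_k}o_{a_{\varsigma(1)}}\otimes\dots\otimes o_{a_{\varsigma(k)}}$, where $\lambda=2^{-k(k+1)/2}$. For different $A$ these sums are orthogonal, with squared length $\lambda^2k!\,p^k$.
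* Every other term is a multiple of a tensor product formed from $t'$ and at most $k-1$ distinct vectors $o_a$. There are only $O(p^{k-1})$ such products, so these terms contribute a matrix of rank $O(p^{k-1})$.

Setting to zero the columns with a repeated coordinate index is another change of rank $O(p^{k-1})$. What remains consists of $k!$ copies of each column of the $d\times d$ matrix $\big(\prod_{i\in I}z_A(i)\big)_{A,I}$. All but $O(p^{k-1})=\varepsilon d$ singular values of that matrix are therefore at least $\lambda p^{k/2}$.

Multiplying by $3^{k/2}/\sqrt{N_0}$ and using $N_0\le p^k/k!$, we find a gain $s$ with
$$s^2=3^k\,k!\,\lambda^2=1/C_k .$$
Proposition 2 now proves part (c), and with it the theorem. ∎

## 5. Conclusions

The instability of Professor's fit near $N_{\min}$ comes from choosing the runs independently. With correlated positions and a two-stage linear fit, a vanishing fraction of extra runs gives bounded excess at every fixed degree. For quadratics the method attains the optimal excess $N_{\min}/N$ at every integer oversampling factor, saving $N_{\min}$ runs over independent uniform sampling. At the accuracy of the customary twofold oversampling, this halves the number of runs.

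These gains are asymptotic. I have not optimised the error terms or tested the methods numerically, and I make no claim of a saving for present tunes with 10–30 parameters. The constants for $k\ge3$ are not shown to be optimal: $C_3$ is about 25, against a lower bound of 1. The natural next steps are to close that gap, to treat non-integer oversampling factors, and to find efficient patterns for small $n$.

## References

[1] A. Buckley, *Tools for event generator tuning and validation*, arXiv:0809.4638.

[2] A. Buckley, H. Hoeth, H. Lacker, H. Schulz and J. E. von Seggern, Eur. Phys. J. **C65**, 331 (2010), arXiv:0907.2973.

[3] M. Krishnamoorthy *et al.*, *Apprentice for event generator tuning*, arXiv:2103.05748.

[4] A. Iskauskas, M. Knobbe, F. Krauss and S. Schumann, arXiv:2602.22324.

[5] M. Pabst, M. Knobbe, F. Krauss and S. Schumann, arXiv:2606.24702.

[6] A. Buckley, F. Krauss, P. Meinzinger and V. A. Narendran, arXiv:2610.31224.

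[7] A. Cohen and G. Migliorati, SMAI J. Comput. Math. **3**, 181 (2017).

[8] X. Chen and E. Price, *Active regression via linear-sample sparsification*, COLT (2019).

[9] A. Chkifa and M. Dolbeault, *Randomized least-squares with minimal oversampling and interpolation in general spaces*, arXiv:2306.07435.

[10] M. Dereziński and M. K. Warmuth, J. Mach. Learn. Res. **19**(23), 1 (2018).

[11] J. Mourtada, Ann. Statist. **50**, 2157 (2022), arXiv:1912.10754.

[12] P. Massart, Ann. Probab. **18**, 1269 (1990).

[13] R. L. Iman and W. J. Conover, Commun. Stat. Simul. Comput. **11**, 311 (1982).

[14] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).

[15] G. E. P. Box and D. W. Behnken, Technometrics **2**, 455 (1960).

[16] P. Wocjan and T. Beth, Quantum Inf. Comput. **5**, 93 (2005).

[17] N. Victoir, SIAM J. Numer. Anal. **42**, 209 (2004).

[18] G. Kuperberg, arXiv:math/0402047 and arXiv:math/0405366.

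[19] A. S. Hedayat, N. J. A. Sloane and J. Stufken, *Orthogonal Arrays* (Springer, 1999), Chapter 5.

[20] R. E. A. C. Paley, J. Math. Phys. (MIT) **12**, 311 (1933).

[21] R. C. Baker, G. Harman and J. Pintz, Proc. London Math. Soc. **83**, 532 (2001).

[22] A. Weil, Proc. Natl. Acad. Sci. USA **34**, 204 (1948).
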